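\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tchi}{\tilde{\chi}}

\title{The local theta correspondence modulo primes dividing $q-1$}
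\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the theta correspondence for every type I dual pair over a non-archimedean local field with residue field of order $q$, when the coefficients have odd characteristic $\ell$ dividing $q-1$. Howe duality is known to fail at these primes. We show that it is replaced by the rule of Aubert, Michel and Rouquier for dual pairs over \emph{finite} fields. The result covers all irreducible representations, all residual characteristics, and the metaplectic and quaternionic pairs. We deduce the exact defect of the conservation relation and a modular Shimura correspondence. The proofs rest on Brauer quotients of the Weil representation.
\end{abstract}

\section*{Introduction}

Over the complex numbers, the Weil representation of a $p$-adic dual pair defines a bijection between two sets of irreducible representations \cite{Wal90,GT16,GS17}. This is Howe duality. The study of congruences raises the same question for coefficients of characteristic $\ell\neq p$. For non-quaternionic pairs of type I, Trias \cite{Tri25} proved Howe duality for all but finitely many $\ell$, and Droschl \cite{Dro26b} proved it for strongly banal $\ell$.

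These results concern primes at which modular representations resemble complex ones. At non-banal primes no description of the type I correspondence was available, and Trias showed by an example that it is not a bijection when $\ell$ divides $q-1$. This is the congruence that holds at the auxiliary places of the Taylor--Wiles method. We compute the whole correspondence at these primes, for $\ell$ odd.

\paragraph{The setting.} Let $F$ be a non-archimedean local field of characteristic not $2$ and residual cardinality $q$. Let $R$ be an algebraically closed field whose characteristic $\ell$ is \emph{odd and divides $q-1$}. Let $\cT$ and $\cT'$ be Witt towers of $\epsilon$-hermitian and $(-\epsilon)$-hermitian spaces over $D$, where $D$ is $F$, a quadratic extension or a quaternion division algebra. For $V\in\cT$ and $V'\in\cT'$, the Weil representation $\omega_{V,V'}$ is a representation of a product $H(V)\times H'(V')$ of covers of the isometry groups. We write $V_{-a}$ for $V$ with $a$ hyperbolic planes removed.

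The Weil representation singles out a character $\chi$ of the cover of $\mathrm{GL}_1(D)$ for $\cT$, and a character $\chi'$ for $\cT'$. We call a representation of $H(V)$ \emph{reduced} if $\chi$ is not a subquotient of its Jacquet module along the stabiliser of an isotropic line. For instance, cuspidal representations are reduced.

\begin{theorem}\label{thm1}
\begin{enumerate}[label=\textup{\alph*)}]
\item The irreducible representations of $H(V)$ are in bijection with the triples $(\sigma;M^+,M^-)$, where $M^+$ and $M^-$ are simple modules for symmetric groups $S_r$ and $S_s$, and $\sigma$ is a reduced irreducible representation of $H(V_{-r-s})$. We write $\pi(\sigma;M^+,M^-)$.
\item The first non-zero theta lift $\sigma'$ of such a $\sigma$ is irreducible and reduced. The map $\sigma\mapsto\sigma'$ is a bijection between the reduced irreducible representations of the two towers.
\end{enumerate}
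\end{theorem}

\paragraph{The correspondence.} For simple modules $M$ of $S_r$ and $N$ of $S_s$, set
$$\langle M,N\rangle=\dim\Hom_{S_s\times S_{r-s}}(M,N\boxtimes 1),$$
and $\langle M,N\rangle=0$ if $s>r$. Our main result is the following.

\begin{theorem}\label{thm2}
Let $\pi=\pi(\sigma;M^+,M^-)$ and $\pi'=\pi(\tau;M'^+,M'^-)$ be irreducible representations of $H(V)$ and $H'(V')$. Then
$$\dim\Hom(\omega_{V,V'},\pi\boxtimes\pi')=\begin{cases}\langle M^+,M'^-\rangle\,\langle M'^+,M^-\rangle&\text{if }\tau\simeq\sigma',\\ 0&\text{otherwise.}\end{cases}$$
If $\ell$ exceeds the Witt index of $V'$, the big theta lift $\Theta_{V'}(\pi)$ is semisimple.
\end{theorem}

Suppose that $\ell$ exceeds both Witt indices, so that simple modules are labelled by partitions. Write $\mu\preceq\lambda$ if $\lambda/\mu$ is a horizontal strip. By Pieri's rule, the theorem then gives the entire big theta lift:
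$$\Theta_{V'}\big(\pi(\sigma;\lambda^+,\lambda^-)\big)\simeq\bigoplus_{\mu^-\preceq\lambda^+,\ \lambda^-\preceq\mu^+}\pi(\sigma';\mu^+,\mu^-).$$
Here $|\mu^+|+|\mu^-|$ is the number of hyperbolic planes separating $V'$ from the space of $\sigma'$. This is the rule that governs the complex theta correspondence over finite fields \cite{AMR96,Pan19,MQZ22}. Trias' example, a lift of length two, is the case $(\lambda^+,\lambda^-)=((m),\emptyset)$ with $|\mu^+|+|\mu^-|=1$.

\paragraph{Two applications.} For a simple $S_r$-module $M$, let $h(M)$ be the largest $t\leq r$ such that $M$ has non-zero $S_t$-coinvariants. If $\ell>r$, it is the first part of the partition of $M$. Let $m(\pi)$ be the Witt index of the first space of $\cT'$ to which $\pi$ has a non-zero lift.

\begin{theorem}\label{thm3}
Let $\pi=\pi(\sigma;M^+,M^-)$. If $V$ is symplectic, let $m^\pm(\pi)$ be the first occurrences in two towers of quadratic spaces that differ only by their Hasse invariant. If $V$ is quadratic, let $m^+(\pi)=m(\pi)$ and $m^-(\pi)=m(\pi\otimes\det)$. Then
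$$m^+(\pi)+m^-(\pi)=\dim V-h(M^+)-h(M^-).$$
\end{theorem}

Over $\mathbb{C}$ the sum is $\dim V$ \cite{SZ15}. So the conservation relation survives exactly for reduced representations.

Over $\mathbb{C}$ again, Howe duality in equal rank gives the Shimura--Waldspurger bijection \cite{GS12a}. That construction is unavailable here, but a bijection can still be built from theta lifts.

\begin{theorem}\label{thm4}
Assume $\dim V=2n$ with $V$ symplectic, and let $V^\pm$ be the quadratic spaces of dimension $2n+1$ and discriminant $1$. There is an explicit bijection between the irreducible genuine representations of $\Mp(V)$ and the irreducible representations of $\mathrm{SO}(V^+)$ and $\mathrm{SO}(V^-)$. It preserves cuspidality and the labels $(M^+,M^-)$.
\end{theorem}

\paragraph{About the proofs.} Since $\ell$ divides $q-1$, a split torus contains an $\ell$-group $\Delta$ on which no root is trivial. The Brauer quotient of a representation with respect to $\Delta$ depends only on its Jacquet module. Unlike the Jacquet module, it carries an action of the normaliser of the torus. This produces the Weyl group actions behind Theorem~\ref{thm1}, with no types and no intertwining integrals. It also shows that Siegel degenerate principal series are semisimple, which gives hypothesis (H) of \cite{Tri25} at these primes.

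For Theorem~\ref{thm2}, Kudla's filtration bounds the space of maps from the Weil representation to a product of induced representations. We reach this bound with linear forms attached to Lagrangians. The Weyl groups permute these forms, and Brauer quotients for twisted diagonal subgroups of $\Delta$ show that enough of them are independent. We use neither the MVW involution nor second adjointness, which is why all pairs can be treated together.

\paragraph{Earlier work.} The closest result is Droschl's theorem for type II pairs \cite{Dro26a}. For every $\ell\neq p$, he expresses the multiplicities through the action of two symmetric groups on partial permutations, using intertwining operators and the classification for general linear groups. Our module $\Omega_{a,b}$ is a signed analogue of his. It comes from \cite{AMR96}, and \cite{MQZ22} obtains it by specialising a Hecke bimodule at $q=1$.

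The treatment of reduced representations adapts the doubling argument of \cite{Kud86,KR05,GT16}, in the modular form given in \cite{Tri25}. Brauer quotients come from finite groups \cite{Bro85}. Their relative, Tate cohomology, was applied to $p$-adic groups in \cite{TV16} and compared with Jacquet modules in \cite{DN25}. Weyl group labels when $q\equiv1$ appear for $\mathrm{GL}_n$ in Vign\'eras' appendix to \cite{CHT08}. Matching labels across $\Mp$ and $\mathrm{SO}$ follows the idea of \cite{GS12b}.

\paragraph{What is not proved.} We say nothing about $\ell=2$ or about non-banal primes that do not divide $q-1$. We do not classify the reduced representations. For small $\ell$, the numbers $\langle M,N\rangle$ are modular branching numbers of symmetric groups, for which no general formula is known.

\paragraph{Organisation of the paper.} Section~\ref{s1} introduces Brauer quotients and Lagrangian forms. Section~\ref{s2} proves Theorem~\ref{thm1}~a) and Section~\ref{s3} proves Theorem~\ref{thm1}~b). Section~\ref{s4} proves Theorem~\ref{thm2}, and Section~\ref{s5} contains the two applications.

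\tableofcontents

\section{General preliminaries}\label{s1}

\subsection{Notations}

We keep $F$, $R$, $D$, $\cT$, $\cT'$ as above and fix a non-trivial character $\psi:F\to R^\times$. Representations are smooth, with coefficients in $R$, and $\cS(Y)$ is the space of locally constant compactly supported functions on $Y$. The hyperbolic plane is $\HH$. Anything attached to a space $V_{-a}$ that does not exist is zero.

Since $q=1$ in $R$, all modulus characters are trivial, so induction and Jacquet functors need no normalisation. We integrate over $F$-vector spaces with the measure giving volume $1$ to every $\mathcal{O}_F$-lattice. Since $R^\times$ is uniquely $\ell$-divisible, a finite $\ell$-group has no non-trivial character and lifts uniquely to any central extension by $R^\times$.

We use the following standard facts, for which see \cite[II.2--3]{Vig96}, \cite{BZ77} and, for covers, \cite[\S\S1.4, 3.3, 3.4]{Tri25}. Unipotent radicals lift canonically. Irreducible representations are admissible. Jacquet functors are exact and preserve admissibility and finite generation. The geometric lemma holds. Finally $(\Ind_P^H Y\otimes Z)_H\simeq(Y\otimes Z_N)_{P/N}$ if $P$ is parabolic with unipotent radical $N$. Parabolic subgroups are the stabilisers of isotropic flags, also for disconnected groups.

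\subsection{The Weil representation in Witt towers}

For a symplectic space $W$, let $\omega_W$ be the Heisenberg representation. It carries an action of the extension of $\mathrm{Sp}(W)$ by $R^\times$, and it takes orthogonal sums to tensor products. If $L$ is totally isotropic, the $L$-coinvariants of $\omega_W$ form $\omega_{L^\perp/L}$. In particular, for a Lagrangian $L$ there is an $L$-invariant linear form, unique up to a scalar.

If $W=L\oplus Y$ is a polarisation, then $\omega_W=\cS(Y)$. Evaluation at $0$ is $L$-invariant and integration is $Y$-invariant. A group preserving $L$ and $Y$ acts on $\cS(Y)$ by change of variable, and we call this the \emph{geometric} action.

Let $V'_{\mathrm{an}}$ be the anisotropic member of $\cT'$. As in \cite[\S3.5]{Tri25}, $H(V)$ is the pullback to $U(V)$ of the extension acting on $\omega_{V\otimes V'_{\mathrm{an}}}$. For $V'=V'_{\mathrm{an}}\oplus\HH^m$, it acts on $\omega_{V,V'}=\omega_{V\otimes V'_{\mathrm{an}}}\otimes\cS(V^m)$, geometrically on the second factor. The group $H'(V')$ is defined symmetrically, and the two actions commute. Representations of these groups are genuine.

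The contragredient $\omega^\vee$ is the Weil representation for $\psi^{-1}$, with $R^\times$ acting by inversion. All our statements apply to it after inverting the characters.

For an admissible representation $X$ of $H=H(V)$, set $\Theta_{V'}(X)=(\omega_{V,V'}\otimes X^\vee)_H$. Then
$$\Hom_{H'}(\Theta_{V'}(X),Y)=\Hom_{H\times H'}(\omega_{V,V'},X\boxtimes Y).$$
For irreducible $X$ this is the big theta lift. If $X_1\subset X$, then $\Theta_{V'}(X_1)$ is a quotient of $\Theta_{V'}(X)$.

\subsection{Brauer quotients}

Let a finite $\ell$-group $C$ act on an $R$-vector space $X$. The Brauer quotient is
$$\Br_C(X)=X^C\Big/\sum_{C_1\subsetneq C}\operatorname{Tr}_{C_1}^C(X^{C_1}).$$
This functor commutes with direct sums and filtered colimits. It is the identity on trivial modules. It kills a direct sum whose summands are permuted by $C$ with none fixed. If $X$ is a representation of a group containing $C$, the normaliser of $C$ acts on $\Br_C(X)$. The restriction to $X^C$ of a $C$-invariant linear map factors through $\Br_C(X)$.

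\begin{lem}\label{local}
Let $N$ be the unipotent radical of a parabolic subgroup of $H$ or $H\times H'$. Let $C$ be a finite $\ell$-subgroup of a split torus normalising $N$, and assume that every root of $N$ is non-trivial on $C$. Then $\Br_C(X)\to\Br_C(X_N)$ is bijective for every representation $X$.
\end{lem}

\begin{proof}
Taking coinvariants along a central series, we may assume that $N$ is an $F$-vector space on which $C$ acts linearly with no non-zero fixed vector. Let $\Lambda\subset N$ be a $C$-stable lattice. It is spanned by the $(c-1)\Lambda$ for $c\in C$, because $\ell\in\mathcal{O}_F^\times$. So $C$ fixes no non-trivial character of $\Lambda$. Decomposing $X$ under $\Lambda$ gives $\Br_C(X)\simeq\Br_C(X_\Lambda)$. Now $X_N$ is the filtered colimit of the $X_\Lambda$.
\end{proof}

\subsection{Lagrangian forms}\label{lagr}

Let a split torus act on a symplectic space $U$ with no zero weight. A \emph{weight Lagrangian} is a sum $L$ of weight spaces containing exactly one of $U_\alpha$, $U_{-\alpha}$ for each weight $\alpha$. Fix one of them, $Y$. Then $\omega_U=\cS(Y)=\bigotimes_{U_\alpha\subset Y}\cS(U_\alpha)$. Let $u$ be a tensor product of characteristic functions of lattices.

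For each weight Lagrangian $L$, the $L$-invariant form $\lambda_L$ is a tensor product of evaluations at $0$ and integrals. With this normalisation $\lambda_L(u)=1$.

Let $C$ be a finite $\ell$-subgroup of the torus with no non-zero fixed vector in $U$. Its action on $\cS(Y)$ is the geometric one, by uniqueness of lifts. We have $\cS(Y)=Ru\oplus\cS(Y\setminus0)$, and $\Br_C$ kills the second summand since $C$ has no fixed point on $Y\setminus0$. Therefore:
\begin{equation}\label{line}
\Br_C(\omega_U)=Ru,\quad\text{and all the }\lambda_L\text{ agree on }\omega_U^C.
\end{equation}

\paragraph{The characters.} Let $e_i,f_i$ be the standard basis of $\HH^a$ and let $A=D^\times$. The monomial matrices form a subgroup $N_a$ of $U(\HH^a)$. Its diagonal subgroup is $A^a$, and $N_a/A^a$ is the group $B_a=\{\pm1\}^a\rtimes S_a$. Tildes denote inverse images in $H(\HH^a)$. Let $\Delta_a=\mu_\ell(F)^a\subset A^a$, which is normal in $N_a$. We write $\varepsilon$ for the character of $B_a$ given by the product of the signs.

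\begin{defi}
Let $\tchi_a$ be the character by which $\tilde N_a$ acts on the line $\Br_{\Delta_a}(\omega_{\HH^a\otimes V'})$. Let $\chi_a$ be the character by which the cover of $\mathrm{GL}_a(D)$ transforms the linear form invariant under $\langle e_1,\dots,e_a\rangle\otimes V'$. Set $\chi=\chi_1$.
\end{defi}

Geometric actions fix evaluation at $0$. So by \eqref{line} these characters depend only on the tower of $V'$, and $\tchi_a$ and $\chi_a$ agree where both are defined. Their restriction to $\tilde A^a$ is $\chi^a=\chi\boxtimes\dots\boxtimes\chi$. In particular $\chi^a$ is invariant under $B_a$. Primes denote the same objects for $\cT'$.

Now let $V=\HH^a\oplus V_0$ and $V'=\HH^b\oplus V_0'$. Let $U$ be the orthogonal complement of $V_0\otimes V_0'$ in $V\otimes V'$, so that
$$\omega_{V,V'}=\omega_{V_0,V_0'}\otimes\omega_U.$$
The torus $(F^\times)^a\times(F^\times)^b$ acts on $U$ with weights among $\pm x_i$, $\pm y_j$ and $\pm x_i\pm y_j$. The group $\tilde N_a\times\tilde N'_b$ acts on $\omega_U$ only, and we write $\tchi=\tchi_a\boxtimes\tchi'_b$. The group $H(V_0)\times H'(V_0')$ acts on the first factor by its Weil representation, and geometrically on the second.

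\begin{lem}\label{law}
For $n\in\tilde N_a\times\tilde N_b'$ and $g\in H(V_0)\times H'(V_0')$, we have $\lambda_L\circ n=\tchi(n)\lambda_{n^{-1}L}$ and $\lambda_L\circ g=\lambda_L$.
\end{lem}

\begin{proof}
Both identities hold up to a scalar, by uniqueness of invariant forms, so we evaluate them on $u$. An element $n\in\tilde N_a$ acts only on the tensor factor $\omega_{\HH^a\otimes V'}$, and $\lambda_L$ is $\Delta_a$-invariant on that factor. Hence $\lambda_L(nu)=\tchi_a(n)$. The same holds for $\tilde N'_b$. Finally $g$ acts geometrically, so it fixes $\lambda_{L_0}$ for some weight Lagrangian $L_0$. The vector $gu$ is fixed by $\Delta_a\times\Delta'_b$, so $\lambda_L(gu)=\lambda_{L_0}(gu)=1$ by \eqref{line}.
\end{proof}

\section{Representations of one tower}\label{s2}

\subsection{Reduced representations}

Let $X$ be a representation of $H(V)$. Let $r_aX$ be its Jacquet module along the stabiliser of the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_a\rangle$. It is a representation of $\tilde A^a\times H(V_{-a})$.

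Let $A^\circ$ be the largest compact subgroup of $A$ of pro-order prime to $\ell$. The quotient $A/A^\circ$ is abelian. Indeed, for $D$ quaternionic we have $\ell\nmid q+1$, so $A$ is generated by $A^\circ$, central roots of unity and a uniformiser. We define $\dd^aX$ by twisting $r_aX$ by $\chi^{-a}$, taking $(A^\circ)^a$-invariants, localising at the augmentation ideal of $R[(A/A^\circ)^a]$, and twisting back.

The functor $\dd^a$ is exact and is the $a$-th iterate of $\dd=\dd^1$. It kills $X$ if and only if $\chi^a$ is not a subquotient of $r_aX|_{\tilde A^a}$. If $X$ is admissible, $\dd^aX$ is a direct summand of $r_aX$, and the complement has no subquotient $\chi^a$. We call $X$ \emph{reduced} if $\dd X=0$. This property passes to subquotients.

We use the usual notations $\times$ and $\rtimes$ for parabolic induction, and set $I_a(\sigma)=\chi\times\dots\times\chi\rtimes\sigma$ with $a$ factors $\chi$. The next lemma is the easy half of second adjointness.

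\begin{lem}\label{weak}
Let $J=\chi_{t_1}\times\dots\times\chi_{t_k}\rtimes Y$ with $Y$ any representation, and let $t=\sum t_i$. Every non-zero quotient $X$ of $J$ has $\dd^tX\neq0$. If $Y$ is finitely generated, so is $J$.
\end{lem}

\begin{proof}
Write $J=\Ind_P^H(\xi\boxtimes Y)$ and let $\bar N$ be the opposite unipotent radical. Choose $z$ in the split centre of the Levi subgroup contracting $\bar N$, and a compact open $K\subset\bar N$ with $zKz^{-1}\subset K$. For $y\in Y$, let $f_y\in J$ be supported on $PK$ and equal to $y$ on $K$.

The function $zf_y$ is $\xi(z)$ times the analogous function for $zKz^{-1}$. So the $f_y$ generate the functions supported on $P\bar N$, and hence all of $J$. Letting $y$ run over generators of $Y$ proves the last claim.

The index of $zKz^{-1}$ in $K$ is a power of $q$, so $e_Kzf_y=\xi(z)f_y$, where $e_K$ is averaging over $K$. The image $v_y$ of $f_y$ in $X$ therefore satisfies $v_y=\xi(z)^{-n}z^ne_{z^{-n}Kz^n}v_y$ for all $n\geq0$. If $v_y$ vanishes in $X_{\bar N}$, then $v_y=0$. The functions supported on $P\bar N$ have $\bar N$-coinvariants $\xi\boxtimes Y$, so $X_{\bar N}$ contains a non-zero quotient of $\xi\boxtimes Y$. It remains to take coinvariants under the lower unipotent subgroups of the linear blocks and to conjugate by $-1\in B_t$.
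\end{proof}

\begin{lem}\label{embed}
Every irreducible $\pi$ embeds in some $I_a(\sigma)$ with $\sigma$ irreducible and reduced. The contragredient of a reduced irreducible representation is reduced with respect to $\chi^{-1}$.
\end{lem}

\begin{proof}
Take $a$ maximal with $\dd^a\pi\neq0$. This is a finitely generated quotient of $r_a\pi$, so it has an irreducible quotient $\chi^a\boxtimes\sigma$. By maximality $\sigma$ is reduced, and Frobenius reciprocity gives the embedding. If $\pi^\vee$ is not reduced, it embeds in this way with $a\geq1$. Then $\pi$ is a quotient of some $I_a(\tau)$, so $\pi$ is not reduced by Lemma~\ref{weak}.
\end{proof}

\begin{lem}\label{count}
Let $\sigma$ be irreducible and reduced. Assume that $\dd^cY$ has finite length $n$, with all constituents $\chi^c\boxtimes\sigma$. Then $\dd^{c+1}(\chi\rtimes Y)$ has length $2(c+1)n$, with all constituents $\chi^{c+1}\boxtimes\sigma$.
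\end{lem}

\begin{proof}
We apply the geometric lemma. The parabolic subgroup defining $r_{c+1}$ acts on isotropic lines. The orbits of $\langle e_i\rangle$ and $\langle f_i\rangle$, for $i\leq c+1$, each contribute $\chi\boxtimes\dd^cY$. There is at most one other orbit, and it contributes $\chi\rtimes\dd^{c+1}Y=0$.
\end{proof}

\subsection{The action of the Weyl group}

Fix a reduced irreducible representation $\sigma$ of $H(V_0)$. Let $V=\HH^a\oplus V_0$ and $I=I_a(\sigma)$. For $X$ a subquotient of a finite sum of copies of $I$, set
$$\cF(X)=\Hom_{\tilde A^a\times H(V_0)}\big(\chi^a\boxtimes\sigma,\Br_{\Delta_a}(X)\big).$$
The group $B_a$ acts on $\cF(X)$, an element $n\in\tilde N_a$ acting by $\tchi_a(n)^{-1}n$. Let $R^{B_a}$ be the space of functions on $B_a$, with the action by right translation.

\begin{prop}\label{functor}
\begin{enumerate}[label=\textup{\alph*)}]
\item We have $\dd^aX\simeq\cF(X)\otimes(\chi^a\boxtimes\sigma)$, and $\Delta_a$ acts trivially on it. In particular $\cF$ is exact.
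\item Sending $f\in I^{\Delta_a}$ to the function $n\mapsto\tchi_a(n)^{-1}f(n)$ induces $\cF(I)\simeq R^{B_a}$.
\item The map $\Hom_H(X,I)\to\Hom_{B_a}(\cF(X),\cF(I))$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Evaluation at $n\in\tilde N_a$ is a $\Delta_a$-invariant map $I\to\sigma$. So the formula in b) defines a map $\Br_{\Delta_a}(I)\to R^{B_a}\otimes(\chi^a\boxtimes\sigma)$.

This map is surjective. Indeed, choose $K$ stable under $\Delta_a$ in the proof of Lemma~\ref{weak}. Then $f_y$ is $\Delta_a$-fixed, takes the value $y$ at $1$, and vanishes on $\tilde N_a\setminus\tilde A^a$. Its translates by $\tilde N_a$ are also $\Delta_a$-fixed.

No root is trivial on $\Delta_a$, because $\ell$ is odd. So $\Br_{\Delta_a}(I)=\Br_{\Delta_a}(r_aI)$ by Lemma~\ref{local}, and our surjection factors through the summand $\Br_{\Delta_a}(\dd^aI)$. This is a subquotient of $\dd^aI$, which has length $2^aa!$ by Lemma~\ref{count}. The target has the same length. Hence $\dd^aI\simeq R^{B_a}\otimes(\chi^a\boxtimes\sigma)$. This proves b), and a) follows by exactness of $\dd^a$ and Lemma~\ref{local}.

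For c), evaluation at $1$ identifies both sides with the dual of $\cF(X)$, by Frobenius reciprocity for $H$ and for $B_a$.
\end{proof}

In particular $\End_H(I)\simeq R[B_a]$, acting on $\cF(I)$ by left translations. If $n\in\tilde N_a$ lies over $w\in B_a$, the endomorphism $T_w$ satisfies
\begin{equation}\label{Tw}
(T_wf)(1)=\tchi_a(n)f(n^{-1})\qquad\text{for }f\in I^{\Delta_a}.
\end{equation}

\subsection{Classification}

For a submodule $M\subset\cF(I)$, let $\mathfrak{a}_M\subset\End_H(I)$ be the left ideal of elements killing $M$, and let $\nabla(M)\subset I$ be their common kernel. The group algebra $R[B_a]$ is self-injective. So $M$ is the common kernel of $\mathfrak{a}_M$ on $\cF(I)$, and
\begin{equation}\label{nabla}
\cF(\nabla(M))=M,\qquad \End_H(I)/\mathfrak{a}_M\simeq M^*.
\end{equation}

\begin{theo}\label{class}
The functor $\cF$ induces a bijection between the isomorphism classes of irreducible subrepresentations of $I$ and those of simple $B_a$-modules. If $M\subset\cF(I)$ is simple, then $\nabla(M)$ contains a unique irreducible subrepresentation $\pi(\sigma,M)$, and $\dd^a$ kills $\nabla(M)/\pi(\sigma,M)$.
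\end{theo}

\begin{proof}
Let $0\neq X\subset I$. Then $\cF(X)\neq0$ by Proposition~\ref{functor}~c). Moreover $X$ is admissible and $X^\vee$ is a quotient of $I^\vee$, which is finitely generated by Lemma~\ref{weak}. So $X$ contains an irreducible subrepresentation.

Let $M$ be simple. Every non-zero subrepresentation of $\nabla(M)$ has image $M$ under $\cF$. By exactness any two of them meet, and this proves the second sentence. If $\pi\subset I$ is irreducible and $M\subset\cF(\pi)$ is simple, then $\pi$ meets $\nabla(M)$, so $\pi=\pi(\sigma,M)$. Every simple module embeds in $R^{B_a}$. Finally, an isomorphism $M\simeq M_1$ lifts to a map $\pi(\sigma,M)\to I$ by Proposition~\ref{functor}~c), and its image is $\pi(\sigma,M_1)$.
\end{proof}

An irreducible $\pi\subset I_a(\sigma)$ determines $a$, as the largest integer with $\dd^a\pi\neq0$, and then determines $\sigma$. Since $\ell$ is odd, Clifford theory shows that the simple $B_a$-modules are the
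$$M=\Ind_{B_r\times B_s}^{B_a}(M^+\boxtimes\varepsilon M^-),\qquad r+s=a,$$
with $M^+$ and $M^-$ inflated from simple modules of $S_r$ and $S_s$. We set $\pi(\sigma;M^+,M^-)=\pi(\sigma,M)$. Together with Lemma~\ref{embed}, this proves Theorem~\ref{thm1}~a).

\begin{prop}\label{ss}
The representation $\chi_a\rtimes\sigma$ is a semisimple subrepresentation of $I$. If $\ell>a$, then $I$ is semisimple.
\end{prop}

\begin{proof}
Let $J\subset I$ be either representation. We first check that $\cF(J)$ is semisimple. For $J=I$ this is Maschke's theorem. For $J=\chi_a\rtimes\sigma$, Proposition~\ref{functor}~b) embeds $\cF(J)$ in the functions on $S_a\backslash B_a$. As $\ell$ is odd, this space is the sum of the $a+1$ simple modules with $M^+$ and $M^-$ trivial.

For each simple $M\subset\cF(J)$, the intersection $J\cap\nabla(M)$ is non-zero, so $J$ contains $\pi(\sigma,M)$. Hence $\dd^a$ kills the quotient of $J$ by its socle. This quotient is zero by Lemma~\ref{weak}.
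\end{proof}

\section{Theta lifts of reduced representations}\label{s3}

\subsection{The filtrations of Kudla and Rallis}

We recall three results that are proved in \cite{Tri25} for every $\ell\neq p$. We state them in our normalisation.

\paragraph{First occurrence \textup{\cite[\S5.1]{Tri25}}.} For $\pi$ irreducible, $\Theta_{V'}(\pi)$ is non-zero exactly when the Witt index of $V'$ is at least some integer $m(\pi)$.

\paragraph{Kudla's filtration \textup{\cite[\S4.2]{Tri25}}.} There is an exact sequence
\begin{equation}\label{kudla}
0\to\Ind_{P'}^{H'}\big(\cS(D^\times)\otimes\omega_{V_{-1},V'_{-1}}\big)\to r_1\omega_{V,V'}\to\chi\boxtimes\omega_{V_{-1},V'}\to0.
\end{equation}
Here $P'$ is the stabiliser of an isotropic line, and $\tilde A\times\tilde A'$ acts on $\cS(D^\times)$ by translations twisted by a character. This character is $\chi\boxtimes\chi'$. Indeed, $\cS(D^\times)$ lies in the space $\cS(D)$ of functions on the weight line $f_1\otimes e'_1$. Evaluation at $0$ on that space is a form $\lambda_L$, so Lemma~\ref{law} applies.

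\paragraph{Doubling \textup{\cite[\S4.1]{Tri25}}.} Let $V'=\HH^b\oplus V''$ and $V^\square=V'\oplus(-V'')$. The space $V^\square$ is split, say of Witt index $n$. The product $\omega_{V,V'}\otimes\omega_{V,V''}^\vee$ is $\omega_{V,V^\square}$, with the geometric action of $U(V)$. Rallis' theorem gives an embedding
$$(\omega_{V,V'}\otimes\omega^\vee_{V,V''})_{U(V)}\hookrightarrow\mathfrak{I}=\chi'_n\rtimes1.$$
The restriction of $\mathfrak{I}$ to $H'(V')\times H'(V'')$ has a finite filtration with graded pieces
$$J_t=\Ind_{P_{t+b}\times P_t}\big(\chi'_{t+b}\boxtimes\chi_t'^{\,-1}\boxtimes\mathcal{H}_t\big),\qquad t\geq0,$$
and $J_0$ is a subrepresentation. Here $P_t$ is the stabiliser of a totally isotropic subspace $X_t$ of dimension $t$, and $\mathcal{H}_t$ is the genuine Hecke algebra of $H'(V''_{-t})$, viewed as a bimodule.

To check the characters, note that $J_t$ comes from the orbit of the Lagrangian spanned by $X_{t+b}$, $X_t$ and the diagonal of $V''_{-t}$. The corresponding linear form takes coinvariants under $V\otimes X_{t+b}$ and $V\otimes X_t$, and then applies the canonical pairing. The same description holds, with the factors exchanged, when $V''$ is the larger space.

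By Proposition~\ref{ss}, applied to the tower of split spaces, $\mathfrak{I}$ is semisimple. \emph{So the coinvariants are also a quotient of $\mathfrak{I}$.}

\begin{lem}\label{rec}
\begin{enumerate}[label=\textup{\alph*)}]
\item For $X$ admissible, there is an exact sequence
$$\chi'\rtimes\Theta_{V'_{-1}}(X)\to\Theta_{V'}(\chi\rtimes X)\to\Theta_{V'}(X)\to0.$$
\item For $\sigma$ irreducible and reduced, $\dd\,\Theta_{V'}(\sigma)\simeq\chi'\boxtimes\Theta_{V'_{-1}}(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a), tensor \eqref{kudla} with $\chi^{-1}\boxtimes X^\vee$ and take coinvariants under the Levi subgroup. For b), exchange the towers in \eqref{kudla}, tensor with $\sigma^\vee$ and take $H$-coinvariants. The first term becomes the space of coinvariants of $\cS(D^\times)\otimes\omega_{V_{-1},V'_{-1}}\otimes r_1\sigma^\vee$ under a Levi subgroup. It can have $\chi'$ as an $\tilde A'$-subquotient only if $r_1\sigma^\vee$ has $\chi^{-1}$ as an $\tilde A$-subquotient. Lemma~\ref{embed} excludes this, so the term disappears after localising.
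\end{proof}

\subsection{Howe duality for reduced representations}

The following statement contains Theorem~\ref{thm1}~b).

\begin{theo}\label{red}
Let $\sigma$ be a reduced irreducible representation of $H(V_0)$, and let $V_0'\in\cT'$ be its first occurrence.
\begin{enumerate}[label=\textup{\alph*)}]
\item The lift $\sigma'=\Theta_{V_0'}(\sigma)$ is irreducible and reduced. The first lift of $\sigma^\vee$ under $\omega^\vee$ is $\sigma'^\vee$.
\item For $V'=\HH^b\oplus V_0'$, the lift $\Theta_{V'}(\sigma)$ is an irreducible quotient of $\chi'_b\rtimes\sigma'$, and $\dd^b\Theta_{V'}(\sigma)\simeq\chi'^b\boxtimes\sigma'$.
\item The first non-zero lift of $\sigma'$ is $\sigma$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $X=\Theta_{V_0'}(\sigma)$. Let $X^-$ be the first non-zero lift of $\sigma^\vee$ under $\omega^\vee$, and let $V''$ be its space. Both are reduced by Lemma~\ref{rec}~b). For any $V'$, the pairing of $\sigma$ with $\sigma^\vee$ makes $\Theta_{V'}(\sigma)\boxtimes X^-$ a quotient of the coinvariants, hence of $\mathfrak{I}$.

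By Lemma~\ref{weak}, a graded piece that is properly induced on one factor has no non-zero quotient that is reduced on that factor. Take $V'=V_0'$. If $V_0'\neq V''$, every piece is properly induced on the larger factor, so $X\boxtimes X^-=0$, which is false. Hence $V''=V_0'$. For $V'=\HH^b\oplus V_0'$, the pieces with $t>0$ are properly induced on the second factor, and we obtain
\begin{equation}\label{open}
J_0=\chi'_b\rtimes\mathcal{H}_0\twoheadrightarrow\Theta_{V'}(\sigma)\boxtimes X^-.
\end{equation}

For $b=0$ this says that $X\otimes X^-=\mathcal{H}_0/\mathfrak{a}$ for a two-sided ideal $\mathfrak{a}$. Let $Y\subset X$ be a non-zero subrepresentation. Then $Y\otimes X^-=\mathfrak{b}/\mathfrak{a}$ for a two-sided ideal $\mathfrak{b}$. As $\mathcal{H}_0$ has local units,
$$Y\otimes X^-=(\mathcal{H}_0/\mathfrak{a})\,\mathfrak{b}=X\otimes X^-\mathfrak{b},$$
which forces $Y=X$. So $X$ is irreducible, and so is $X^-$ by symmetry. The irreducible quotients of $\mathcal{H}_0$ have the form $\tau\boxtimes\tau^\vee$, and a) follows.

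Taking $\sigma'^\vee$-isotypic quotients in \eqref{open} gives $\chi'_b\rtimes\sigma'\twoheadrightarrow\Theta_{V'}(\sigma)$. By Proposition~\ref{ss} the lift is semisimple, and $\dd^b$ kills none of its constituents. Lemma~\ref{rec}~b) computes $\dd^b\Theta_{V'}(\sigma)$ and shows that there is only one constituent. This proves b).

By b), a lift of a reduced representation has a reduced quotient only at its first occurrence. Since $\sigma$ is a reduced quotient of $\Theta_{V_0}(\sigma')$, we obtain c).
\end{proof}

\section{The modular theta correspondence}\label{s4}

We keep $\sigma$, $\sigma'$, $V_0$, $V_0'$ as in Theorem~\ref{red}. Let $V=\HH^a\oplus V_0$, $V'=\HH^b\oplus V'_0$, $I=I_a(\sigma)$ and $I'=I_b(\sigma')$. We write $\omega=\omega_{V,V'}=\omega_0\otimes\omega_U$ as in Section~\ref{lagr}. The space
$$\mathcal{M}=\Hom_{H\times H'}(\omega,I\boxtimes I')$$
is a module over $\End(I)\otimes\End(I')=R[B_a\times B_b]$. Our aim is to identify it.

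\subsection{Signed matchings}

A \emph{matching} is a set $\gamma$ of weights $x_i\pm y_j$ in which each index $i$ and each index $j$ occurs at most once. Let $\Omega_{a,b}$ have a basis $(z_\gamma)$ indexed by the matchings. For $w\in B_a\times B_b$, we turn $w\gamma$ into a matching $w\cdot\gamma$ by replacing each weight $-x_i\pm y_j$ with its opposite. We set $wz_\gamma=(-1)^\nu z_{w\cdot\gamma}$, where $\nu$ is the number of replacements.

The matchings of size $k$ form a single orbit, that of $\gamma_k=\{x_i-y_i:i\leq k\}$. Hence, with $B_k$ embedded diagonally,
\begin{equation}\label{omega}
\Omega_{a,b}=\bigoplus_{k\leq\min(a,b)}\Ind_{B_k\times B_{a-k}\times B_{b-k}}^{B_a\times B_b}(\varepsilon\boxtimes1\boxtimes1),\qquad \dim\Omega_{a,b}=\sum_k\binom{a}{k}\frac{2^k\,b!}{(b-k)!}.
\end{equation}

\begin{lem}\label{pieri}
For simple modules $M$ of $B_a$ and $M'$ of $B_b$,
$$\dim\Hom_{B_a\times B_b}(\Omega_{a,b},M\boxtimes M')=\langle M^+,M'^-\rangle\,\langle M'^+,M^-\rangle.$$
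\end{lem}

\begin{proof}
Simple modules of symmetric groups are self-dual, and so are $M$, $M'$ and $\Omega_{a,b}$. We therefore count the linear forms on $M\boxtimes M'$ that transform by $\varepsilon\boxtimes1\boxtimes1$, for each $k$ in \eqref{omega}.

Let $M^-$ and $M'^-$ be modules for $S_s$ and $S_{s'}$. Under $\{\pm1\}^a$, the module $M$ is a sum of copies of $M^+\otimes M^-$, indexed by the sets $\Sigma$ of $s$ coordinates that act by $-1$. Likewise $M'$ is indexed by sets $\Sigma'$ of size $s'$. Our forms are supported on the pairs with $\Sigma\sqcup\Sigma'=\{1,\dots,k\}$, so $k=s+s'$. The group $S_k$ permutes these pairs transitively, with stabiliser $S_s\times S_{s'}$. We are left with the forms on $M^+\otimes M'^-$ invariant under $S_{s'}\times S_{a-k}$, tensored with the forms on $M'^+\otimes M^-$ invariant under $S_s\times S_{b-k}$.
\end{proof}

\subsection{An upper bound}

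\begin{lem}\label{upper}
The representation $\Theta_{V'}(I)$ is finitely generated, and $\dd^b$ kills none of its non-zero quotients. The length of $\dd^b\Theta_{V'}(I)$ is at most $\dim\Omega_{a,b}$, and all its constituents are $\chi'^b\boxtimes\sigma'$. The lifts of $I$ to spaces smaller than $V_0'$ are zero.
\end{lem}

\begin{proof}
Iterating Lemma~\ref{rec}~a), we obtain a filtration of $\Theta_{V'}(I)$ that has, for each $k\leq a$, exactly $\binom{a}{k}$ graded pieces which are quotients of
$$Q_k=\underbrace{\chi'\times\dots\times\chi'}_{k}\rtimes\,\Theta_{V'_{-k}}(\sigma).$$
The same holds for any space of $\cT'$, which gives the last claim. We have $Q_k=0$ for $k>b$. For $k\leq b$, Theorem~\ref{red}~b) shows that $Q_k$ is a quotient of $\chi'\times\dots\times\chi'\times\chi'_{b-k}\rtimes\sigma'$. So Lemma~\ref{weak} gives the first sentence. By Lemma~\ref{count}, $\dd^bQ_k$ has length $2^kb!/(b-k)!$ and the stated constituents. We conclude with \eqref{omega}.
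\end{proof}

By Frobenius reciprocity,
\begin{equation}\label{dim}
\dim\mathcal{M}=\dim\Hom\big(\dd^b\Theta_{V'}(I),\chi'^b\boxtimes\sigma'\big)\leq\dim\Omega_{a,b}.
\end{equation}

\subsection{Brauer quotients of the Weil representation}

\begin{theo}\label{key}
As a $(B_a\times B_b)$-module, $\mathcal{M}\simeq\Omega_{a,b}^*$.
\end{theo}

\begin{proof}
By \eqref{dim}, it suffices to construct an equivariant surjection $\beta:\mathcal{M}\to\Omega_{a,b}^*$. Let $\mathcal{A}=\tilde A^a\times\tilde A'^b$. We call a linear map \emph{equivariant for $\mathcal{A}$} if it transforms by $\chi^a\boxtimes\chi'^b$. For $\Phi\in\mathcal{M}$, the map
$$\lambda_\Phi:\omega\to\sigma\boxtimes\sigma',\qquad\phi\mapsto\Phi(\phi)(1,1),$$
is equivariant for $\mathcal{A}$. By Theorem~\ref{red}, the space $\Hom(\omega_0,\sigma\boxtimes\sigma')$ is a line. We fix a basis $p_0$ of it.

\medskip
\emph{Step 1: test vectors.} For a matching $\gamma$, let $C_\gamma\subset\Delta_a\times\Delta'_b$ be the common kernel of the weights in $\gamma$. It projects onto $\Delta_a$ and onto $\Delta'_b$, so no root of $H\times H'$ is trivial on it. Since $\ell$ is odd, the only weights of $U$ trivial on $C_\gamma$ are the $\pm\alpha$ with $\alpha\in\gamma$. By \eqref{line},
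$$\Br_{C_\gamma}(\omega_U)=\bigotimes_{\alpha\in\gamma}\omega_{U_\alpha\oplus U_{-\alpha}}\simeq\cS(D)^{\otimes|\gamma|}.$$
The group $\mathcal{A}$ acts on this space by translations twisted by a character. The character is $\chi^a\boxtimes\chi'^b$, as one sees by evaluating at $0$ and using Lemma~\ref{law}.

The $D^\times$-invariant forms on $\cS(D)$ make a space of dimension at most $2$, since $D^\times$ has two orbits. Evaluation at $0$ and integration are both invariant, so they form a basis. Distinct weights of $\gamma$ involve distinct factors of $\mathcal{A}$. We conclude:
\begin{itemize}
\item[$(*)$] on $\omega_U^{C_\gamma}$, every linear form on $\omega_U$ equivariant for $\mathcal{A}$ agrees with a linear combination of the $\lambda_L$.
\end{itemize}

Set $s_L(\alpha)=1$ if $U_\alpha\subset L$ and $s_L(\alpha)=-1$ otherwise. In each factor $\cS(D)$, choose a vector on which the $U_\alpha$-invariant form is $1$ and the $U_{-\alpha}$-invariant form is $-1$. Tensoring these with characteristic functions of lattices in the other factors, we obtain $\tilde z_\gamma\in\omega_U^{C_\gamma}$ such that
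\begin{equation}\label{signs}
\lambda_L(\tilde z_\gamma)=\prod_{\alpha\in\gamma}s_L(\alpha)\qquad\text{for all }L.
\end{equation}

Let $n\in\tilde N_a\times\tilde N'_b$ lie over $w$, and write $wz_\gamma=(-1)^\nu z_{w\cdot\gamma}$. The vectors $\tchi(n)^{-1}n\tilde z_\gamma$ and $(-1)^\nu\tilde z_{w\cdot\gamma}$ are both fixed by $C_{w\cdot\gamma}$. They have the same image under every $\lambda_L$, by Lemma~\ref{law} and \eqref{signs}. By $(*)$, no map equivariant for $\mathcal{A}$ distinguishes them. For the same reason, no such map distinguishes $\tilde z_\gamma$ from $g\tilde z_\gamma$ for $g\in H(V_0)\times H'(V_0')$.

The last remark shows that $\phi_0\mapsto\lambda_\Phi(\phi_0\otimes\tilde z_\gamma)$ lies in $\Hom(\omega_0,\sigma\boxtimes\sigma')$. We can thus define $\beta$ by
$$\lambda_\Phi(\phi_0\otimes\tilde z_\gamma)=\beta(\Phi)(z_\gamma)\,p_0(\phi_0).$$

\medskip
\emph{Step 2: equivariance.} Let $n$ lie over $w\in B_a\times B_b$. We claim that \eqref{Tw} extends to
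$$(T_wf)(1,1)=\tchi(n)f(n^{-1})\qquad\text{for }f\in(I\boxtimes I')^{C_\gamma}.$$
Both sides are restrictions of maps on $I\boxtimes I'$ that are equivariant for $\mathcal{A}$. So they factor through $\Br_{C_\gamma}(I\boxtimes I')$, which is $\Br_{C_\gamma}(r_aI\boxtimes r_bI')$ by Lemma~\ref{local}. They then factor through its summand $\dd^aI\boxtimes\dd^bI'$. By Proposition~\ref{functor}, this summand is covered by vectors of $I^{\Delta_a}\otimes I'^{\Delta'_b}$, and for those the claim is \eqref{Tw}.

We apply the claim to $f=\Phi(\phi_0\otimes\tilde z_\gamma)$ and obtain
$$\lambda_{T_w\Phi}(\phi_0\otimes\tilde z_\gamma)=\lambda_\Phi\big(\phi_0\otimes\tchi(n)n^{-1}\tilde z_\gamma\big).$$
By Step 1 this means $\beta(T_w\Phi)(z_\gamma)=\beta(\Phi)(w^{-1}z_\gamma)$.

\medskip
\emph{Step 3: surjectivity.} Fix $k\leq\min(a,b)$. Choose real numbers $x_1>\dots>x_a>0$ and $y_1>\dots>y_b>0$ with $x_i=y_i$ for $i\leq k$ and no other coincidence. For $\eta\in\{\pm1\}^k$, perturb $y_1,\dots,y_k$ slightly so that $x_i-y_i$ has sign $\eta_i$. Let $L_\eta$ be the sum of the weight spaces of $U$ that are then positive. These $2^k$ weight Lagrangians differ only in the weights $\pm\alpha$ with $\alpha\in\gamma_k$.

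The unipotent radicals defining $I$ and $I'$ strictly raise weights. So they preserve $L_\eta$ and act trivially on $L_\eta^\perp/L_\eta=V_0\otimes V'_0$. They therefore act on the $L_\eta$-coinvariants of $\omega$ by a character. This character is normalised by the torus, so it is trivial. By Lemma~\ref{law} and Frobenius reciprocity, there is $\Phi_\eta\in\mathcal{M}$ with $\lambda_{\Phi_\eta}=p_0\otimes\lambda_{L_\eta}$.

Set $\Phi=\sum_\eta\eta_1\cdots\eta_k\,\Phi_\eta$. By \eqref{signs},
$$\beta(\Phi)(z_\gamma)=\sum_\eta\eta_1\cdots\eta_k\prod_{\alpha\in\gamma}s_{L_\eta}(\alpha).$$
This is zero unless $\gamma\supset\gamma_k$, and it equals $2^k\neq0$ for $\gamma=\gamma_k$. By Step 2, for every matching $\gamma_0$ the image of $\beta$ contains a form that is non-zero on $z_{\gamma_0}$ and vanishes on $z_\gamma$ unless $\gamma\supset\gamma_0$. These forms make a triangular system, so $\beta$ is surjective.
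\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $\pi=\pi(\sigma,M)\subset I$. Then $\Theta_{V'}(\pi)$ is a quotient of $\Theta_{V'}(I)$. It vanishes for spaces smaller than $V_0'$, so we may keep $b\geq0$.

Let $\pi'$ be an irreducible quotient of $\Theta_{V'}(\pi)$. By Lemma~\ref{upper}, $\dd^b\pi'$ is non-zero and all its constituents are $\chi'^b\boxtimes\sigma'$. So the reduced part of $\pi'$ is $\sigma'$. This proves the vanishing statement.

Now let $\pi'=\pi(\sigma',M')$. By Lemma~\ref{upper}, we have $\Hom(\omega,I\boxtimes Y')=0$ whenever $\dd^bY'=0$. By symmetry and Theorem~\ref{red}~c), we have $\Hom(\omega,Y\boxtimes I')=0$ whenever $\dd^aY=0$. Theorem~\ref{class} allows us to take $Y=\nabla(M)/\pi$ and $Y'=\nabla(M')/\pi'$. Hence
$$\Hom(\omega,\pi\boxtimes\pi')=\Hom(\omega,\nabla(M)\boxtimes\pi')=\Hom(\omega,\nabla(M)\boxtimes\nabla(M')).$$
The last space is the part of $\mathcal{M}$ killed by $\mathfrak{a}_M$ and $\mathfrak{a}_{M'}$. By \eqref{nabla} and Theorem~\ref{key}, it is
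$$\Hom_{B_a\times B_b}(M^*\boxtimes M'^*,\Omega^*_{a,b})=\Hom_{B_a\times B_b}(\Omega_{a,b},M\boxtimes M').$$
Lemma~\ref{pieri} gives the formula.

Finally assume $\ell>b$, so that $I'$ is semisimple by Proposition~\ref{ss}. Each $Q_k$ in the proof of Lemma~\ref{upper} is a subquotient of $I'$. So $\dd^b$ kills no non-zero subrepresentation of $\Theta_{V'}(I)$. By Theorem~\ref{key}, equality holds in \eqref{dim}, and comparing with the length shows that $\dd^b\Theta_{V'}(I)$ is semisimple. The common kernel of all maps $\Theta_{V'}(I)\to I'$ is then killed by $\dd^b$, so it is zero. Thus $\Theta_{V'}(I)$ embeds in a finite sum of copies of $I'$. It is semisimple, and so is its quotient $\Theta_{V'}(\pi)$.\qed

\section{First occurrences and the Shimura correspondence}\label{s5}

\subsection{First occurrences}

\begin{prop}\label{first}
For any type I pair and $\pi=\pi(\sigma;M^+,M^-)\subset I_a(\sigma)$, we have
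$$m(\pi)=m(\sigma)+a-h(M^+).$$
\end{prop}

\begin{proof}
Lifts of $\pi$ are finitely generated by Lemma~\ref{upper}. So they are non-zero exactly when they have an irreducible quotient. Let $r,s,r',s'$ be the degrees of $M^+,M^-,M'^+,M'^-$. If the product in Theorem~\ref{thm2} is non-zero, then $r'\geq s$ and $s'\geq r-h(M^+)$, so $r'+s'\geq a-h(M^+)$. Equality is reached by taking $M'^+=M^-$, and for $M'^-$ a simple quotient of the $S_{h(M^+)}$-coinvariants of $M^+$.
\end{proof}

We now restrict to $D=F$ and compare the two towers of Theorem~\ref{thm3}.

Suppose that $V$ is symplectic. The two towers of quadratic spaces differ by the anisotropic form $Q$ of dimension $4$. The cover attached to $Q$ splits uniquely, so tensoring with $\omega_{V\otimes Q}$ identifies the covers attached to the two towers. In the Schr\"odinger model of $\omega_{V\otimes Q}$, the Siegel Levi subgroup acts geometrically. The Weyl element of each $\mathrm{SL}_2$ acts by a Fourier transform multiplied by the Weil factor of $Q$, which is $-1$ times an integral power of $q$. So changing the tower preserves $\chi$ and multiplies $\tchi_a$ by $\varepsilon$.

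Suppose that $V$ is quadratic. Then $\det$ is trivial on $A^a$ and equals $\varepsilon$ on $N_a$.

In both cases, the change preserves reducedness and exchanges $M^+$ with $M^-$. In the second case it also twists $\sigma$ by $\det$.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition~\ref{first} and the preceding discussion, it suffices to show that $m^+(\sigma)+m^-(\sigma)=n$ for a reduced irreducible $\sigma$ on a space $V$ of dimension $n$.

We double $V$, so that $V^\square=V\oplus(-V)$ has Witt index $n$. For $0\leq j\leq n$, let $L_j$ be the representation of $H(V^\square)$ whose labels $M^+$ and $M^-$ are the trivial modules of $S_{n-j}$ and $S_j$. Let $V'$ have Witt index $b$, and let $\mathcal{R}(V')\subset\mathfrak{I}$ be the lift to $V^\square$ of the trivial representation of $U(V')$.

That trivial representation is itself the lift from the zero space. By Theorem~\ref{thm2}, its labels are the trivial $S_b$-module and the trivial $S_0$-module. As $\mathcal{R}(V')$ is semisimple, a second use of Theorem~\ref{thm2} gives
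\begin{equation}\label{R}
\mathcal{R}(V')\simeq\bigoplus_{j\leq\min(b,n)}L_j.
\end{equation}

We claim that $\mathcal{R}(V')$ has $\sigma\boxtimes\sigma^\vee$ as a quotient if and only if $b\geq m(\sigma)$. The condition is necessary because $\mathcal{R}(V')$ is a quotient of $\omega_{V,V'}\otimes\omega_{V,V'}^\vee$. For $b=m(\sigma)$, such a quotient comes from Theorem~\ref{red}~a) and the pairing of $\sigma'$ with $\sigma'^\vee$. Larger $b$ follow from \eqref{R}.

The filtration of $\mathfrak{I}$ and Lemma~\ref{weak} give $\dim\Hom(\mathfrak{I},\sigma\boxtimes\sigma^\vee)\leq1$. So exactly one $L_j$ has $\sigma\boxtimes\sigma^\vee$ as a quotient, and $m^+(\sigma)=j$ by \eqref{R}. Changing the tower, or twisting by $\det$, exchanges $L_j$ with $L_{n-j}$. Hence $m^-(\sigma)=n-j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

We consider the metaplectic groups and the odd special orthogonal groups of discriminant $1$, of all ranks. A representation of $\mathrm{SO}(V')$ has two extensions to $\mathrm{O}(V')=\mathrm{SO}(V')\times\{\pm1\}$, and they differ by $\det$.

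A reduced irreducible representation $\sigma$ of either kind thus has two first lifts, one for each tower or each extension. They are reduced irreducible representations of the other kind. The two anisotropic kernels have dimensions $1$ and $3$. So if $\sigma$ has rank $n$, Theorem~\ref{thm3} says that the ranks of the two lifts add up to $2n+1$. They are therefore $n-k$ and $n+k+1$ for a unique $k=k(\sigma)\geq0$. We call the lifts $d(\sigma)$ and $u(\sigma)$ respectively.

By Theorem~\ref{red}~c), $\sigma$ is one of the two first lifts of $d(\sigma)$, and also of $u(\sigma)$. Comparing ranks, we find:
\begin{itemize}
\item $k(u\sigma)=k+1$ and $du\sigma=\sigma$;
\item if $k\geq1$, then $k(d\sigma)=k-1$ and $ud\sigma=\sigma$;
\item if $k=0$, then $k(d\sigma)=0$ and $dd\sigma=\sigma$.
\end{itemize}
We define
$$\Sh(\sigma)=u^kd^{k+1}(\sigma).$$
It is of the other kind, as the number of lifts is odd. It has the same rank and the same invariant $k$ as $\sigma$. The relations above show that $\Sh$ is an involution. The first lift of a cuspidal representation is cuspidal \cite[\S5.2]{Tri25}, so $\sigma$ is cuspidal if and only if $\Sh(\sigma)$ is.

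We label each irreducible representation by Theorem~\ref{thm1}~a), using the tower or the extension for which the first lift of its reduced part $\sigma$ is $d(\sigma)$. This is possible for orthogonal groups because $-1$ acts on $I_a(\sigma)$ as it does on $\sigma$. The map
$$\pi(\sigma;M^+,M^-)\longmapsto\pi(\Sh(\sigma);M^+,M^-)$$
is the required bijection. It preserves cuspidality because cuspidal representations are reduced.\qed

\begin{thebibliography}{AMR96}

\bibitem[AMR96]{AMR96} A.-M. Aubert, J. Michel and R. Rouquier, \emph{Correspondance de Howe pour les groupes r\'eductifs sur les corps finis}, Duke Math. J. 83 (1996).

\bibitem[Bro85]{Bro85} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985).

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

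\bibitem[CHT08]{CHT08} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, with an appendix by M.-F. Vign\'eras, Publ. Math. IH\'ES 108 (2008).

\bibitem[DN25]{DN25} S. Dhar and S. Nadimpalli, \emph{Jacquet modules of Tate cohomology and base change lifting}, arXiv:2507.09773.

\bibitem[Dro26a]{Dro26a} J. Droschl, \emph{The $\ell$-modular local theta correspondence in type II and partial permutations}, arXiv:2601.12497.

\bibitem[Dro26b]{Dro26b} J. Droschl, \emph{Lifting banal representations of classical groups}, arXiv:2604.07516.

\bibitem[GS12a]{GS12a} W. T. Gan and G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012).

\bibitem[GS12b]{GS12b} W. T. Gan and G. Savin, \emph{Representations of metaplectic groups II: Hecke algebra correspondences}, Represent. Theory 16 (2012).

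\bibitem[GS17]{GS17} W. T. Gan and B. Sun, \emph{The Howe duality conjecture: quaternionic case}, Progr. Math. 323, Birkh\"auser, 2017.

\bibitem[GT16]{GT16} W. T. Gan and S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).

\bibitem[KR05]{KR05} S. Kudla and S. Rallis, \emph{On first occurrence in the local theta correspondence}, in Automorphic representations, $L$-functions and applications, de Gruyter, 2005.

\bibitem[Kud86]{Kud86} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).

\bibitem[MQZ22]{MQZ22} J.-J. Ma, C. Qiu and J. Zou, \emph{Generic Hecke algebra and theta correspondence over finite fields}, arXiv:2208.00431.

\bibitem[Pan19]{Pan19} S.-Y. Pan, \emph{Howe correspondence of unipotent characters for a finite symplectic/even-orthogonal dual pair}, arXiv:1901.00623.

\bibitem[SZ15]{SZ15} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015).

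\bibitem[Tri25]{Tri25} J. Trias, \emph{The $\ell$-modular local theta correspondence}, arXiv:2507.11421.

\bibitem[TV16]{TV16} D. Treumann and A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016).

\bibitem[Vig96]{Vig96} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. 137, Birkh\"auser, 1996.

\bibitem[Wal90]{Wal90} J.-L. Waldspurger, \emph{D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p\neq2$}, Israel Math. Conf. Proc. 2 (1990).

\end{thebibliography}

\end{document}
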